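\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-1}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Pl}{Pl}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\M}{\mathcal{M}}

\begin{document}

\title{\Large\bf A short proof of the factorization of Gaussian tensor expectation values on stabilized-interval-free permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
\noindent Bonzom and Combes studied a family of invariants of a Gaussian tensor of rank four, labeled by permutations, whose large $N$ expectation values count meandric systems. They proved that these numbers are products of Catalan numbers and of the numbers attached to stabilized-interval-free (SIF) permutations, and that SIF permutations correspond exactly to irreducible meandric systems. We give a short, self-contained proof of both statements and of the underlying bijection. The case analysis at the center of the original proof is replaced by one observation: an arch which leaves an interval splits the set of partners of that interval in a way that depends only on this set and on the starting point of the arch.
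\end{abstract}

\maketitle

\section*{Introduction}

The observables of a random tensor model are unitary invariant polynomials, which play the role of the traces in a matrix model \cite{Review,Uncoloring}. Their Gaussian expectation values are of particular interest because a wide class of tensor models becomes Gaussian when the size $N$ of the tensor is large \cite{Universality}. By Wick's theorem, the leading coefficient of such an expectation value is a number of pairings. It equals one for the melonic polynomials, and is in general hard to compute.

Bonzom and Combes \cite{BC} singled out a family of polynomials $P_\sigma$, labeled by permutations $\sigma\in\Sym_n$, for which this count is a meander problem. The large $N$ coefficient $\langle P_\sigma\rangle$ is the number of permutations $\pi$ such that both $\pi$ and $\sigma^{-1}\pi$ describe planar arch configurations. If $\sigma$ has connected blocks $\sigma_1,\dotsc,\sigma_p$, they proved bijectively that
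\begin{equation*}
\langle P_\sigma\rangle=C_p\,\prod_{j=1}^p\langle P_{\sigma_j}\rangle ,
\end{equation*}
where $C_p$ is the Catalan number. They deduced that every $\langle P_\sigma\rangle$ factorizes on the stabilized-interval-free (SIF) permutations of Callan \cite{Callan}, and that these permutations label the irreducible meandric systems of Lando and Zvonkin \cite{LZ}.

The difficult step is the surjectivity of their map. One must show that only the last white vertex of a block can be joined to another block. In \cite[Lemmas 2 and 3]{BC} this is done by assuming a forbidden arch, using the connectedness of its block to produce a second arch, locating that arch by eliminating cases, and using the connectedness of another block to produce a third arch, which forces a crossing. Here we compare two \emph{sets} of vertices instead of following individual arches. If $\sigma$ stabilizes an interval, its black vertices have the same set $W$ of white partners above and below the line. An arch which leaves the interval cuts it in two, and the partners of the right-hand part are the first elements of $W$ that follow the foot of the arch. This holds on both sides of the line, so $\sigma$ stabilizes that part. The argument involves one arch on each side and one interval, and it has no cases.

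The paper is organized as follows.
\begin{itemize}
\item Sections \ref{sec:Polynomials} and \ref{sec:Meanders} recall the polynomials and their meandric representation, following \cite{BC}.
\item Section \ref{sec:Factorization} proves Theorems 1 and 2 of \cite{BC} (we use the numbering of the arXiv version). The observation above is Lemma \ref{lem:Split}. The bijection is the one found by Bonzom and Combes. We write it as a product of permutations, so that its compatibility with $\sigma$ is a one-line identity. The same identity gives the statement on irreducible systems.
\item Section \ref{sec:Applications}, which is not needed for the theorems, lists the factors explicitly and gives examples.
\end{itemize}

The factorization is presented again in Bonzom's memoir \cite{HDR}, starting from the same injection, with the Catalan factors organized by a tree. Irreducible meandric systems have also been studied through the lattice of non-crossing partitions. Nica \cite{Nica} identified them with the pairs of partitions whose meet is minimal and whose join is maximal, and Fukuda and Nechita \cite{FN} used this to count systems with many loops. That criterion involves both arch configurations, whereas the SIF criterion involves only their quotient $\sigma$. We use none of these results, and we are not aware of an earlier appearance of the argument of Lemma \ref{lem:Split}.

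\emph{Notation.} We write $[a,b]=\{a,a+1,\dotsc,b\}$. Permutations are composed from right to left, $z(\pi)$ is the number of cycles of $\pi$, and $\Delta\in\Sym_n$ is the shift $i\mapsto i+1 \bmod n$. A permutation $\sigma$ \emph{stabilizes} a set $I$ if $\sigma(I)=I$.

\section{The polynomials and their Wick expansion} \label{sec:Polynomials}

Let $T_{a_1a_2a_3a_4}$, with indices in $[1,N]$, be independent standard complex Gaussian variables rescaled so that $\mathbb{E}\,|T_{a_1a_2a_3a_4}|^2=N^{-2}$. For $\sigma\in\Sym_n$, set
\begin{equation}
(\tau_1,\tau_2,\tau_3,\tau_4)=(\id,\ \Delta,\ \sigma,\ \sigma\Delta).
\end{equation}
Place a copy of $T$ on each of $n$ white vertices $i_\circ$ and a copy of $\bar T$ on each of $n$ black vertices $i_\bullet$. The polynomial $P_\sigma(T,\bar T)$ is obtained by contracting the $c$-th index at $i_\circ$ with the $c$-th index at $\tau_c(i)_\bullet$, for all $i$ and $c$.

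A Wick pairing is a permutation $\pi\in\Sym_n$, which pairs $i_\circ$ with $\pi(i)_\bullet$. It carries a factor $N^{-2n}$ and leaves one free index for each cycle of each $\tau_c^{-1}\pi$. Hence
\begin{equation} \label{eq:Wick}
\mathbb{E}\,P_\sigma=\sum_{\pi\in\Sym_n}N^{f(\pi)+f(\sigma^{-1}\pi)-2n},\qquad\text{where } f(\pi)=z(\pi)+z(\Delta^{-1}\pi).
\end{equation}
The large $N$ expectation value is $\langle P_\sigma\rangle=\lim_{N\to\infty}N^{-2}\,\mathbb{E}\,P_\sigma$.

\section{Large $N$ expectation values as numbers of meandric systems} \label{sec:Meanders}

\subsection{Arch configurations and meandric systems}

\begin{definition}
{\rm (Planar permutations).} Put the vertices on a horizontal line in the order $1_\bullet,1_\circ,\dotsc,n_\bullet,n_\circ$. The arch configuration of $\pi\in\Sym_n$ consists of $n$ arches on one side of the line, joining each $i_\circ$ to its partner $\pi(i)_\bullet$. Two arches cross if their feet alternate along the line. We call $\pi$ planar, and write $\pi\in\Pl\Sym_n$, if there is no crossing.
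\end{definition}

In any non-crossing pairing of the $2n$ vertices, the vertices enclosed by an arch are paired among themselves. Their number is even, so the feet of the arch have opposite colors. Every such pairing therefore comes from a permutation, and $|\Pl\Sym_n|=C_n=\frac1{n+1}\binom{2n}{n}$. For the same reason, the feet of a shortest arch are adjacent.

\begin{definition}
{\rm (Meandric systems).} A meandric system of order $n$ is a pair of planar configurations, $\pi$ above the line and $\pi'$ below it. We let $\M_\sigma$ be the set of systems with $\pi'=\sigma^{-1}\pi$. Recording only the upper configuration,
\begin{equation}
\M_\sigma=\{\pi\in\Pl\Sym_n\ :\ \sigma^{-1}\pi\in\Pl\Sym_n\}.
\end{equation}
\end{definition}

Each meandric system lies in exactly one $\M_\sigma$, namely for $\sigma=\pi\pi'^{-1}$.

\begin{proposition}[\cite{BC}]
For every $\sigma\in\Sym_n$, $\langle P_\sigma\rangle=|\M_\sigma|$.
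\end{proposition}

{\bf Proof.} This is the usual genus count. Put the vertices in order on the boundary of a disc and attach an untwisted band for each arch of $\pi$. The resulting surface has Euler characteristic $1-n$. It has $z(\pi)$ boundary components running along the arcs from $i_\bullet$ to $i_\circ$, and $z(\Delta^{-1}\pi)$ running along the arcs from $i_\circ$ to $(i+1)_\bullet$. Thus $f(\pi)=n+1-2g$, where the genus $g\geq0$ vanishes exactly when no two arches cross. The exponent in \eqref{eq:Wick} is therefore at most $2$, with equality if and only if $\pi\in\M_\sigma$.
\qed

\subsection{Rotations} \label{sec:Rotations}

Whether two arches cross depends only on the cyclic order of their feet, so we may close the line into a circle. Subtracting $r$ from all labels modulo $n$ rotates this circle and replaces $\pi$ by $\Delta^{-r}\pi\Delta^r$. It gives a bijection from $\M_\sigma$ to $\M_{\Delta^{-r}\sigma\Delta^r}$.

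\section{Factorization on connected blocks and on SIF permutations} \label{sec:Factorization}

\begin{definition}
{\rm (Connected blocks).} Let $0=c_0<c_1<\dotsb<c_p=n$ be all the integers $c$ such that $\sigma\in\Sym_n$ stabilizes $[1,c]$. The connected blocks of $\sigma$ are its restrictions $\sigma_j$ to the intervals $I_j=[c_{j-1}+1,c_j]$, for $j=1,\dotsc,p$.
\end{definition}

Set $n_j=|I_j|$, and identify the permutations of $I_j$ with $\Sym_{n_j}$ by translating the labels. We write $\pi_1\oplus\dotsb\oplus\pi_p$ for the permutation which acts as $\pi_j$ on $I_j$. For $\rho\in\Sym_p$, let $\hat\rho\in\Sym_n$ send each $c_i$ to $c_{\rho(i)}$ and fix all other labels. Define
\begin{equation}
\Phi(\pi_1,\dotsc,\pi_p;\rho)=(\pi_1\oplus\dotsb\oplus\pi_p)\,\hat\rho .
\end{equation}
Since $\sigma=\sigma_1\oplus\dotsb\oplus\sigma_p$, we have
\begin{equation} \label{eq:Lower}
\sigma^{-1}\,\Phi(\pi_1,\dotsc,\pi_p;\rho)=\Phi(\sigma_1^{-1}\pi_1,\dotsc,\sigma_p^{-1}\pi_p;\rho).
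\end{equation}

\begin{theorem}[Bonzom and Combes] \label{thm:Blocks}
Let $\sigma\in\Sym_n$ have connected blocks $\sigma_1,\dotsc,\sigma_p$. Then $\Phi$ restricts to a bijection from $\M_{\sigma_1}\times\dotsb\times\M_{\sigma_p}\times\Pl\Sym_p$ onto $\M_\sigma$. In particular,
\begin{equation} \label{eq:Factorization}
\langle P_\sigma\rangle=C_p\,\prod_{j=1}^p\langle P_{\sigma_j}\rangle .
\end{equation}
\end{theorem}

We use two lemmas. The first one contains the new argument.

\begin{lemma} \label{lem:Split}
Suppose that $\sigma$ stabilizes $I=[a,b]$, and let $\pi\in\M_\sigma$. If $a\leq k<b$ and $\pi(k)\notin I$, then $\sigma$ stabilizes $K=[k+1,b]$.
\end{lemma}

{\bf Proof.} Let $W=\pi^{-1}(I)$. Walk once around the circle from $k_\circ$, in the direction of increasing labels. We pass the black vertices of $K$ before $\pi(k)_\bullet$, and those of $I\setminus K$ after it. No arch crosses the one from $k_\circ$ to $\pi(k)_\bullet$, so the same is true of their white partners. These partners make up $W$, hence
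\begin{equation} \label{eq:First}
\pi^{-1}(K)=\{\text{the first $|K|$ elements of $W$ in the order } k+1,\dotsc,n,1,\dotsc,k\}.
\end{equation}
The lower configuration $\pi'=\sigma^{-1}\pi$ is also planar. As $\sigma(I)=I$, it also satisfies $\pi'(k)\notin I$ and $\pi'^{-1}(I)=W$. So \eqref{eq:First} holds for $\pi'$ with the same right-hand side. Therefore $\pi^{-1}(K)=\pi'^{-1}(K)=\pi^{-1}(\sigma(K))$, that is, $\sigma(K)=K$.
\qed

\medskip

The second lemma is the gluing construction of \cite[Lemma 1]{BC}, stated for a single arch configuration. Call $\pi\in\Sym_n$ \emph{confined} if $\pi(I_j\setminus\{c_j\})\subset I_j$ for all $j$.

\begin{lemma} \label{lem:Glue}
$\Phi$ is a bijection from $\Sym_{n_1}\times\dotsb\times\Sym_{n_p}\times\Sym_p$ onto the set of confined permutations. Moreover, $\Phi(\pi_1,\dotsc,\pi_p;\rho)$ is planar if and only if $\pi_1,\dotsc,\pi_p$ and $\rho$ are all planar.
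\end{lemma}

{\bf Proof.} With $l_j=\pi_j(c_j)$, the equation $\pi=\Phi(\pi_1,\dotsc,\pi_p;\rho)$ reads
\begin{equation} \label{eq:Explicit}
\pi=\pi_j\ \text{ on } I_j\setminus\{c_j\},\qquad \pi(c_i)=l_{\rho(i)},\qquad\text{for all } i,j\in[1,p].
\end{equation}
Such a $\pi$ is confined. Conversely, for a confined $\pi$ these equations have a unique solution: $l_j$ is the one element of $I_j$ missing from $\pi(I_j\setminus\{c_j\})$, and this determines $\pi_j$ and $\rho$.

Let $J_j$ be the segment of consecutive vertices from $(c_{j-1}+1)_\bullet$ to $(c_j)_\bullet$, so that the line reads $J_1,(c_1)_\circ,\dotsc,J_p,(c_p)_\circ$. Call the $p$ arches at the vertices $(c_i)_\circ$ \emph{outer}. Every other arch lies inside one segment.
\begin{itemize}
\item The feet of the outer arches are $(l_1)_\bullet,(c_1)_\circ,\dotsc,(l_p)_\bullet,(c_p)_\circ$, in this order. By \eqref{eq:Explicit} these arches form the configuration of $\rho$, so their mutual crossings are the crossings of $\rho$.
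\item An arch inside $J_j$ can cross only another arch inside $J_j$, or the outer arch at $(l_j)_\bullet$. It crosses the latter exactly when it encloses $(l_j)_\bullet$, whichever $(c_i)_\circ$ is the other foot. So the crossings which involve an arch inside $J_j$ are the crossings of $\pi_j$.
\end{itemize}
This accounts for all crossings of $\pi$.
\qed

\medskip

{\bf Proof of Theorem \ref{thm:Blocks}.} Every $\pi\in\M_\sigma$ is confined. Indeed, if $c_{j-1}<k<c_j$ and $\pi(k)\notin I_j$, Lemma \ref{lem:Split} shows that $\sigma$ stabilizes $[k+1,c_j]$. It then stabilizes $[1,k]$, although $k$ is not one of the $c_i$. By Lemma \ref{lem:Glue}, every element of $\M_\sigma$ is thus uniquely of the form $\Phi(\pi_1,\dotsc,\pi_p;\rho)$. By the same lemma and \eqref{eq:Lower}, a permutation of this form lies in $\M_\sigma$ if and only if $\rho$, all $\pi_j$ and all $\sigma_j^{-1}\pi_j$ are planar.
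\qed

\medskip

We now turn to the second theorem. Below, a \emph{proper} subset is one that is neither empty nor the whole set.

\begin{definition}
{\rm (SIF permutations \cite{Callan}).} A permutation of $[1,n]$ is stabilized-interval-free if it stabilizes no proper subinterval of $[1,n]$.
\end{definition}

\begin{definition}
{\rm (Irreducible meandric systems \cite{LZ}).} A set of vertices of a meandric system is closed if no arch, upper or lower, joins it to its complement. The system is 2-reducible if some proper set of consecutive vertices is closed, so that cutting the line at both ends of this set disconnects the system. Otherwise it is 2-irreducible.
\end{definition}

The complement of a closed set is closed. It therefore makes no difference whether ``consecutive'' is understood on the line or on the circle, and rotations preserve 2-reducibility.

\begin{theorem}[Bonzom and Combes] \label{thm:SIF}
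For every $\sigma\in\Sym_n$, $\langle P_\sigma\rangle$ is a product of Catalan numbers and of expectation values $\langle P_\tau\rangle$ with $\tau$ SIF. The 2-irreducible meandric systems of order $n$ are exactly the elements of the sets $\M_\sigma$ with $\sigma\in\Sym_n$ SIF.
\end{theorem}

{\bf Proof.} Suppose that $\sigma$ is not SIF, and stabilizes a proper interval $[a,b]$. After a rotation (Section \ref{sec:Rotations}) we may assume that $a=1$. Then $p\geq2$ and all $n_j<n$. The first statement, which is trivial for SIF permutations, now follows from \eqref{eq:Factorization} by induction on $n$.

For the same $\sigma$, consider a system $\Phi(\pi_1,\dotsc,\pi_p;\rho)\in\M_\sigma$. A shortest arch of $\rho$ has adjacent feet, so $\rho(i)=j$ for some $i,j$ with $j\in\{i,i+1\}$. Then $J_j\cup\{(c_i)_\circ\}$ consists of $2n_j<2n$ consecutive vertices. No upper arch leaves this set, by \eqref{eq:Explicit}. No lower arch leaves it either, because by \eqref{eq:Lower} the lower configuration has the same $\rho$. The system is 2-reducible.

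Conversely, suppose that a system $(\pi,\pi')$ has a proper closed set of consecutive vertices. Let $I$ and $W$ be the sets of its black and white labels. Then $\pi(W)=I=\pi'(W)$, so $\sigma=\pi\pi'^{-1}$ stabilizes the interval $I$. This interval is proper since $|I|=|W|$ and $0<|I|+|W|<2n$. Hence $\sigma$ is not SIF.
\qed

\section{The explicit factors and examples} \label{sec:Applications}

\subsection{The outcome of the induction}

The factors in Theorem \ref{thm:SIF} can be read off from two partitions of $[1,n]$ attached to $\sigma$.
\begin{itemize}
\item Two labels are in the same \emph{black class} if every stabilized interval contains both or neither. A black class $V$ is stabilized by $\sigma$. We write $\sigma_V\in\Sym_{|V|}$ for the restriction, relabeled in increasing order.
\item Two labels $a<b$ are in the same \emph{white class} if $\sigma$ stabilizes $[a+1,b]$. This is an equivalence relation because symmetric differences of stabilized sets are stabilized.
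\end{itemize}
The $\sigma_V$ are the pieces of Callan's decomposition \cite{Callan} (see also \cite{ARW}). The following formula is a reformulation of the factorization along a two-type tree described in \cite{HDR}.

\begin{corollary} \label{cor:Product}
Each $\sigma_V$ is SIF, and
\begin{equation}
\langle P_\sigma\rangle=\prod_{\text{white classes }F}C_{|F|}\ \prod_{\text{black classes }V}\langle P_{\sigma_V}\rangle .
\end{equation}
\end{corollary}

{\bf Proof.} If $\sigma$ is SIF, there is one black class and all white classes are singletons, so the claim holds. In general, complements of stabilized sets are stabilized, so both partitions and the SIF property can equally be defined with intervals of the circle. A rotation thus carries classes to classes and merely rotates each $\sigma_V$. If $\sigma$ is not SIF, we may therefore assume that $p\geq2$.

Each $I_j$ is stabilized, and so is its intersection with any stabilized interval. Hence the black classes of $\sigma$ are those of the $\sigma_j$. The white class of $n$ is $\{c_1,\dotsc,c_p\}$. If $a<c_j<b$ and $[a+1,b]$ is stabilized, then so is $[a+1,c_j]=[a+1,b]\cap[1,c_j]$, and $a$ is in the class of $n$. Every other white class thus lies inside one $I_j$. These other classes are the white classes of the $\sigma_j$, apart from the singleton class $\{c_j\}$ of each $\sigma_j$, whose factor is $C_1=1$. We conclude by \eqref{eq:Factorization} and induction on $n$.
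\qed

\subsection{Two examples}

Take $\sigma=(12)(3)$, so that $c_1=2$ and $c_2=3$. Here $\M_{\sigma_1}=\{\id,(12)\}$, and $\hat\rho$ is $\id$ or $(23)$. Theorem \ref{thm:Blocks} gives $\M_\sigma=\{\id,(12),(23),(123)\}$. The remaining planar permutation, $(13)$, is excluded by Lemma \ref{lem:Split}: it sends $1$ outside $[1,2]$, and $\sigma$ does not fix $2$.

More generally, let $\sigma\in\Sym_n$ exchange $a<b$ and fix the other labels. The black classes are $\{a,b\}$ and singletons. The white classes are $[a,b-1]$ and its complement. Corollary \ref{cor:Product} gives $\langle P_\sigma\rangle=2\,C_{b-a}\,C_{n-b+a}$, in agreement with \cite{BC}.

\section*{Conclusion}

Both theorems of Bonzom and Combes follow from Equation \eqref{eq:First}, whose right-hand side is the same for the upper and the lower configuration, together with the description of the crossings of a glued configuration in Lemma \ref{lem:Glue}. The connectedness of the blocks enters once, through its definition. The argument gives no information on $\langle P_\sigma\rangle$ when $\sigma$ is itself SIF, since Lemma \ref{lem:Split} then has no proper interval to apply to. In particular, it does not address the question raised in \cite{BC} of which of these expectation values vanish.

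\end{document}
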